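\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\CS}{\mathcal{CS}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\define}[1]{\textbf{#1}}
\DeclareMathOperator{\PHT}{PHT}
\DeclareMathOperator{\Shv}{\mathbf{Shv}}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\holim}{holim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{A Short Proof of \v{C}ech Descent on Shape Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arya, Curry and Mukherjee showed that the Persistent Homology Transform (PHT) is a homotopy sheaf on the poset of constructible sets. We give an elementary proof of this theorem. In Godement's cosimplicial resolution, each term of the PHT is the image of a sheaf of arbitrary functions under an additive functor. The \v{C}ech complex of arbitrary functions is contracted by choosing, at each point, one member of the cover containing it. Additive functors preserve contractions, and a finite geometric series finishes the argument. The gluing map turns out to be a chain homotopy equivalence, for any finite closed cover.
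\end{abstract}
\maketitle

\tableofcontents

\section{Introduction and Main Results}

The persistent homology transform \cite{TMB} describes a shape $M\subset\R^d$ through the homology of its intersections with half-spaces. For constructible sets this description is complete \cite{CMT,GLM}, as a consequence of Schapira's inversion formula \cite{Sch}. Arya, Curry and Mukherjee \cite{ACM} made the transform the basis of a shape space, in which the constructible sets form a site $\CS(\R^d)$ and each shape carries a complex of sheaves on $\bS^{d-1}\times\R$. Their main theorem says that the transform of a shape can be assembled from the transforms of the pieces of any finite closed cover and of their intersections.

\begin{thm}[{\cite[Theorems 1.1 and 3.9]{ACM}}]\label{thm:intro}
The pre-sheaf
\[
\F:\CS(\R^d)^{op}\to\D^b(\Shv(\bS^{d-1}\times\R)),\qquad M\mapsto\PHT(M),
\]
is a homotopy sheaf.
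\end{thm}

We prove a sharper statement, Theorem~\ref{thm:main} below: for a natural complex representing $\PHT(M)$, the gluing map is a chain homotopy equivalence. The nerve lemma for the PHT follows as Corollary~\ref{cor:nerve}.

\subsection{Prior Work on Gluing}

There are three arguments for Theorem~\ref{thm:intro} in \cite{ACM}. The main one uses singular cochains, passes to the fibers over $\bS^{d-1}\times\R$, and applies the o-minimal triangulation theorem. The other two, in Remark~3.13 and Appendix~A of that paper, are the simplest earlier proofs we know and the closest to ours. Both quote Godement's theorem that a finite closed cover gives a resolution of the constant sheaf \cite[\S II.5.2]{God}. They then carry this resolution through the derived pushforward, by a spectral sequence in one case and by the exactness of derived functors of stable $\infty$-categories in the other. The theorem is also an instance of cohomological descent for proper surjections, which rests on proper base change \cite{Con}. See \cite{Khan} for a recent treatment of proper descent in algebraic geometry.

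Our tools are classical. The resolution is Godement's \cite[Appendice]{God}, and its use in descent arguments is familiar from Thomason \cite{Tho}; see also \cite{RR}. The contraction is the usual cone formula. One can also read it as the partition of unity formula of the \v{C}ech--de Rham complex \cite{Weil}, \cite[\S8]{BT}, with indicator functions in place of bump functions. The geometric series is a standard device of homological perturbation, akin to the collating formula of \cite[\S9]{BT}.

\subsection{Our Contribution to the Gluing Problem}

The short proofs above have to move an exact sequence through a pushforward functor that is not exact. Written out in classical terms, this takes four steps:
\begin{enumerate}
\item contract the \v{C}ech complex of constant sheaves on each stalk;
\item resolve its terms by flabby sheaves in a way that preserves exactness;
\item show that pushforward preserves bounded below exact complexes of flabby sheaves;
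\item pass to the total complex by a spectral sequence or a diagram chase.
\end{enumerate}
We observe that after one application of the Godement functor, the formula in (1) defines a \emph{global} contraction. A contraction is an identity between morphisms, so every additive functor preserves it, whether exact or not. Steps (2) and (3) therefore disappear, and (4) becomes the inversion of $1+N$ for a nilpotent $N$. No triangulation, base change, spectral sequence or earlier descent theorem enters the proof. This shortcut, which we have not seen used for closed covers, is all that we claim as new.

\section{Background on Constructibility, Sheaves and Resolutions}

Throughout, $\Bbbk$ is a field and sheaves are sheaves of $\Bbbk$-vector spaces. We write
\[
B=\bS^{d-1}\times\R,\qquad X=\R^d\times B,
\]
and let $\pi:X\to B$ be the projection.

\subsection{The Persistent Homology Transform}

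Fix an o-minimal structure containing the semialgebraic sets. Its compact subsets of $\R^d$ are the \define{constructible sets}. They form a poset $\CS(\R^d)$ under inclusion, and the intersection of two of them is again constructible.

\begin{defn}[PHT: Derived Version, cf.~\cite{CMT,ACM}]\label{defn:pht}
For $M\in\CS(\R^d)$, consider the closed set
\[
Z_M=\{(x,v,t)\in X\mid x\in M,\ x\cdot v\le t\}
\]
and the sheaf $L_M$ on $X$ given by
\[
L_M(U)=\{\text{locally constant functions } U\cap Z_M\to\Bbbk\}.
\]
The \define{persistent homology transform} of $M$ is $\PHT(M)=R\pi_*L_M$, and $\PHT^n(M)$ is its $n^{th}$ cohomology sheaf. For $M'\subseteq M$, restriction of functions $L_M\to L_{M'}$ induces the morphism $\PHT(M)\to\PHT(M')$.
\end{defn}

The sheaf $L_M$ is the pushforward of the constant sheaf along the closed embedding $Z_M\hookrightarrow X$. Thus $\PHT(M)$ is the object $Rf_{M*}\Bbbk_{Z_M}$ of \cite{ACM}, where $f_M=\pi|_{Z_M}$.

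\begin{rmk}[Stalks]\label{rmk:stalks}
Since $f_M$ is proper, the stalk of $\PHT^n(M)$ at $(v,t)$ is the $n^{th}$ cohomology of the fiber $M_{v,t}=\{x\in M\mid x\cdot v\le t\}$ \cite[\S2.6]{KS}. This vanishes for $n>d$, which is why the transform lies in $\D^b$. We will use this description of the stalks again only in Corollary~\ref{cor:nerve}.
\end{rmk}

\subsection{Covers and \v{C}ech Complexes}

A \define{cover} of $M\in\CS(\R^d)$ is a finite family $\cM=\{M_i\}_{i\in\Lambda}$ of constructible sets with union $M$. For a tuple $I=(i_0,\dots,i_p)$, put $M_I=M_{i_0}\cap\dots\cap M_{i_p}$, and let $I_j$ be $I$ with the entry $i_j$ deleted. We allow $p=-1$, where $I$ is the empty tuple and $M_I=M$.

\begin{defn}[\v{C}ech Complex]\label{defn:cech}
Let $Q$ be a pre-sheaf on $\CS(\R^d)$ whose values are sheaves, or complexes of sheaves, on some space. Its \define{augmented \v{C}ech complex} is
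\[
\check C^p(\cM;Q)=\bigoplus_{I\in\Lambda^{p+1}}Q(M_I)\quad(p\ge-1),
\qquad
(\delta s)_I=\sum_j(-1)^j s_{I_j}|_{M_I}.
\]
The \define{alternating} subcomplex consists of those $s$ for which $s_I$ vanishes when $I$ has a repeated entry and changes sign when two entries are exchanged. Ordering $\Lambda$ identifies it with the complex defined by the same formulas on strictly increasing tuples, that is, on subsets of $\Lambda$.
\end{defn}

Both versions appear in \cite{ACM}, and we treat them together.

\subsection{The Godement Resolution}\label{sec:godement}

For a sheaf $F$ on $X$, let $GF$ be the sheaf $U\mapsto\prod_{z\in U}F_z$, and let $\eta_F:F\to GF$ send a section to its germs. The functor $G$ is additive. The \define{cosimplicial Godement resolution} of $F$ is
\[
0\to F\xrightarrow{\partial^{-1}}GF\xrightarrow{\partial^0}G^2F\xrightarrow{\partial^1}G^3F\to\cdots,
\qquad
\partial^{-1}=\eta_F,\quad \partial^q=\eta_{G^{q+1}F}-G(\partial^{q-1}).
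\]
It is an injective resolution, functorial in $F$, for the following standard reasons. Naturality of $\eta$ gives $\partial\partial=0$ by induction. Each $G^{q+1}F$ is a product of skyscraper sheaves of vector spaces, and so is injective. Finally, evaluation at $z$ is a natural map $e:(GF)_z\to F_z$ with $e\eta=1$, so the recursion gives $e\partial+\partial e=1$ on the stalk at $z$.

\section{Descent on Shape Space}

The Euler characteristic transform satisfies inclusion-exclusion because it applies a linear map to a pointwise identity between functions \cite[Theorem 3.1]{ACM}. We prove descent for the PHT in the same way, by applying an additive functor to a pointwise identity.

\subsection{Inclusion-Exclusion for Functions}

Dropping local constancy from the definition of $L_M$ gives a sheaf $E_M$ on $X$:
\[
E_M(U)=\{\text{all functions } U\cap Z_M\to\Bbbk\}.
\]
Restriction of functions makes $E:M\mapsto E_M$ a pre-sheaf on $\CS(\R^d)$.

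\begin{lem}\label{lem:contract}
For every cover $\cM$ of $M$, the augmented complex $\check C^\bullet(\cM;E)$ has a sheaf endomorphism $h$ of degree $-1$ with $\delta h+h\delta=1$. So does its alternating subcomplex.
\end{lem}

\begin{proof}
Order $\Lambda$, and for $z=(x,v,t)\in Z_M$ let $c(z)$ be the first index $i$ with $x\in M_i$. Put $h=0$ in degree $-1$, and otherwise
\[
(hs)_I(z)=s_{(c(z),I)}(z)\qquad\text{for } z\in U\cap Z_{M_I}.
\]
The right side is defined because $x\in M_{c(z)}\cap M_I$. The formula is linear, commutes with shrinking $U$, and preserves alternating cochains. Moreover,
\[
(h\delta s)_I(z)=(\delta s)_{(c(z),I)}(z)
=s_I(z)-\sum_j(-1)^js_{(c(z),I_j)}(z)
=s_I(z)-(\delta hs)_I(z).\qedhere
\]
\end{proof}

\subsection{The Site and the Homotopy Sheaf Axiom}

The family $\{M\}$ covers $M$, covers can be composed, and intersecting a cover of $M$ with a constructible $M'\subseteq M$ gives a cover of $M'$. So covers form a Grothendieck pre-topology on $\CS(\R^d)$. This is the site of \cite{ACM}.

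Homotopy limits are computed on complexes, before passing to the derived category. Let $P$ be a pre-sheaf on $\CS(\R^d)$ whose values are complexes $(P^\bullet(M),\partial)$ of injective sheaves on $B$, in degrees $\ge0$. The homotopy limit of its cosimplicial \v{C}ech diagram is the total complex
\begin{equation}\label{eq:tot}
\holim\bigg[\prod_iP(M_i)\rightrightarrows\prod_{i,j}P(M_i\cap M_j)\ \cdots\bigg]=T,
\qquad
T^n=\bigoplus_{\substack{p+q=n\\ p,q\ge0}}\check C^p(\cM;P^q),
\end{equation}
with differential $D=\delta+(-1)^p\partial$; see \cite[\S2.1]{RR}. Restriction to the members of the cover is a chain map $\rho:P(M)\to T$, which we call the \define{gluing map}.

\begin{defn}[Homotopy Sheaf, cf.~\cite{ACM,DHI}]\label{defn:hsheaf}
The pre-sheaf represented by $P$ is a \define{homotopy sheaf} if the gluing map of every cover is a quasi-isomorphism.
\end{defn}

Appendix~\ref{app:holim} matches this formulation with the conventions of \cite{ACM}.

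\subsection{Gluing the PHT}

We represent the transform by the complex
\[
P(M)=\big[\,\pi_*GL_M\to\pi_*G^2L_M\to\pi_*G^3L_M\to\cdots\big],
\qquad P^q(M)=\pi_*G^{q+1}L_M.
\]

\begin{lem}\label{lem:model}
$P$ is a pre-sheaf of complexes of injective sheaves, and it represents $\F$. For every $q\ge0$ we have, naturally in $M$,
\[
P^q(M)=\pi_*G^q(E_M).
\]
\end{lem}

\begin{proof}
The first sentence holds because the Godement resolution is a functorial injective resolution and $\pi_*$ preserves injectives. Since $Z_M$ is closed, the stalk of $L_M$ is $\Bbbk$ at points of $Z_M$ and zero elsewhere. Hence
\[
GL_M(U)=\prod_{z\in U\cap Z_M}\Bbbk=E_M(U),
\]
and for $M'\subseteq M$ the map $GL_M\to GL_{M'}$ is restriction of functions.
\end{proof}

We can now prove the result announced in the introduction.

\begin{thm}\label{thm:main}
For every cover $\cM$ of $M\in\CS(\R^d)$, the gluing map $\rho:P(M)\to T$ is a chain homotopy equivalence. This holds whether $T$ is formed from all \v{C}ech cochains or from the alternating ones. In particular, $\F$ is a homotopy sheaf.
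\end{thm}

\begin{proof}
Put $A^{p,q}=\check C^p(\cM;P^q)$ for $p\ge-1$ and $q\ge0$. Let $A$ be the total complex, with differential $D=\delta+\partial'$, where $\partial'=(-1)^p\partial$. The column $p=-1$ is $P(M)$ and the other columns form $T$, so $A$ is the mapping cone of $\rho$. It suffices to contract $A$.

The functor $\pi_*G^q$ is additive and the cover is finite. By Lemma~\ref{lem:model}, the row $A^{\bullet,q}$ is therefore $\pi_*G^q$ applied to $\check C^\bullet(\cM;E)$. Applying the same functor to the contraction of Lemma~\ref{lem:contract} gives maps $H=\pi_*G^q(h):A^{p,q}\to A^{p-1,q}$ with $\delta H+H\delta=1$. Thus
\[
u:=DH+HD=1+N,\qquad\text{where } N=\partial'H+H\partial'.
\]
The map $N$ preserves the total degree and lowers $p$ by one. In total degree $n$ we have $-1\le p\le n$, so $N^{n+2}=0$ there. Hence $u$ is invertible, with inverse $1-N+N^2-\cdots$. Since $Du=DHD=uD$, the inverse commutes with $D$, and
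\[
D(Hu^{-1})+(Hu^{-1})D=(DH+HD)u^{-1}=1.\qedhere
\]
\end{proof}

\begin{rmk}[The Hypotheses Used]
The proof applies verbatim to any finite family of closed subsets of $\R^d$, whether or not they are compact or definable. Closedness enters only through the equality $GL_M=E_M$. It cannot be dropped, as the decomposition of the connected set $[0,1]$ into $\{0\}$ and $(0,1]$ shows.
\end{rmk}

We finish by recovering the nerve lemma of \cite[Theorem 1.2]{ACM}, which concerns a polyhedron covered by closed linear simplices.

\begin{cor}[Nerve Lemma for the PHT]\label{cor:nerve}
If every member of the cover $\cM$ is convex, then $\PHT(M)$ is isomorphic in the derived category to the complex
\[
\bigoplus_{|I|=1}\PHT^0(M_I)\to\bigoplus_{|I|=2}\PHT^0(M_I)\to\cdots,
\]
which starts in degree $0$ and is indexed by subsets $I\subseteq\Lambda$. In particular, the $n^{th}$ cohomology sheaf of this complex is $\PHT^n(M)$.
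\end{cor}

\begin{proof}
For $I\ne\varnothing$, each set $(M_I)_{v,t}$ is compact and convex, possibly empty. By Remark~\ref{rmk:stalks}, $\PHT^n(M_I)=0$ for $n>0$. So the inclusion of $\PHT^0(M_I)=\ker\partial^0$ into $P(M_I)$ is a quasi-isomorphism. These inclusions commute with $\delta$, and the alternating double complex has finitely many columns. By the five lemma they induce a quasi-isomorphism from the displayed complex to $T$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\section{Discussion and Future Work}

The gluing theorem depends on very little geometry. Half-spaces enter only through the fact that $M\mapsto Z_M$ takes values in closed sets and preserves unions and intersections. The same proof therefore glues the transforms defined by balls, hyperplanes or any other closed incidence relation.

The cost of this simplicity is size. The sheaves $P^q(M)$ are in general far from constructible, so the contraction $Hu^{-1}$, although explicit, is not an algorithm. It would be useful to know how large a cellular version of it must be for a polyhedron, and whether it helps to distribute the computation of the PHT over a cover.

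\appendix
\section{Other Versions of the Homotopy Sheaf Axiom}\label{app:holim}

Homotopy limits appear in \cite{ACM} as total complexes, through distinguished triangles, and as limits in an $\infty$-category. We record the routine translations between these, and check that the choice of resolution does not matter. None of this is used in the proof of Theorem~\ref{thm:main}.

\subsection{Distinguished Triangles}

Definition~3.5 of \cite{ACM} describes the homotopy limit of a sequence of complexes by a triangle involving a shift map. For a cosimplicial diagram, the sequence to use is the tower of partial totalizations $\cdots\to T_1\to T_0$, where $T_m$ is the quotient of $T$ by the columns $p>m$. (It cannot be the sequence of \v{C}ech terms joined by $\delta$. The shift would then be $1-\delta$, which has inverse $1+\delta$, and every homotopy limit would vanish.)

In each degree $n$, the tower consists of split surjections and equals $T^n$ for $m\ge n$. Therefore
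\[
0\to T\to\prod_mT_m\xrightarrow{\text{shift}}\prod_mT_m\to0
\]
is exact on sections over every open set, where the shift is the identity minus the transition maps. All these complexes consist of injectives in degrees $\ge0$, so the products are also products in $\D^+(\Shv(B))$. Theorem~\ref{thm:main} now gives the distinguished triangle
\[
\PHT(M)\to\prod_mT_m\xrightarrow{\text{shift}}\prod_mT_m\to\PHT(M)[1].
\]

\subsection{The Derived $\infty$-Category}

The derived $\infty$-category in \cite[Appendix A]{ACM} is the differential graded nerve of the bounded below complexes of injectives, so $P$ takes values in it directly. A cone there is a limit if $\Hom^\bullet(W,-)$ takes it to a homotopy limit of complexes of vector spaces for every object $W$. For a cosimplicial complex of vector spaces, the homotopy limit is the product total complex; see \cite{Ara}. The product total complex of $\Hom^\bullet(W,\check C^p(\cM;P))$, $p\ge0$, is $\Hom^\bullet(W,T)$, and $\Hom^\bullet(W,\rho)$ is a chain homotopy equivalence by Theorem~\ref{thm:main}. Thus $\PHT(M)$ is the limit of its \v{C}ech diagram in this sense as well.

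\subsection{Singular Cochains}

Let $L_M\to S_M^\bullet$ be any flabby resolution that is functorial in $M$, such as the sheaves of singular cochains used in \cite{ACM}. The maps
\[
S_M^\bullet\longrightarrow\Tot\big(G^{\bullet+1}S_M^\bullet\big)\longleftarrow G^{\bullet+1}L_M
\]
are natural in $M$. They are maps of flabby resolutions of $L_M$, so they remain quasi-isomorphisms after applying $\pi_*$. A map of first quadrant double complexes that is a quasi-isomorphism on each column is one on total complexes. Hence the gluing map for $\pi_*S_M^\bullet$ is isomorphic in the derived category to the gluing map for $P$, and is also a quasi-isomorphism.

\end{document}
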